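\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\ad{\operatorname{ad}}
\def\Var{\operatorname{Var}}
\def\gl{\mathfrak{gl}}
\def\fs{\mathfrak s}
\def\eps{\varepsilon}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bS{\mathbf S}
\def\CK{\mathcal K}

\title{Identities of Zariski-closed Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the solution of Specht's problem for affine associative
algebras does not extend to representable Lie algebras, and that the
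failure is algorithmic. Over every finite field we construct a Lie
algebra, generated by two matrices over an extension field, such that
no algorithm decides which finite nilpotent Lie algebras satisfy its
identities. Its identities in two variables have no finite basis, and
PI-equivalence of Zariski-closed Lie algebras is undecidable. The
construction combines Frobenius gluing with the Cartier operator.

We also give a Lie ring with additive group $\Z^{10}$ whose identities
in two variables have no finite basis.
\end{abstract}

\maketitle

\section{Introduction}

An algebra over a field $F$ is {\bf representable} if it is an
$F$-subalgebra of a finite dimensional algebra over some extension
field of $F$. Representable algebras underlie the affine case of
Specht's problem. By a theorem of Belov \cite{B}, proved in detail by
Belov-Kanel, Rowen and Vishne \cite{BRV2}, the identities in a fixed
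number of variables of an associative PI-algebra over a commutative
Noetherian ring follow from finitely many of them. Over a finite field
the proof rests on the {\bf Zariski-closed algebras} of \cite{BRV1},
whose matrix entries may be tied together by powers of the Frobenius
automorphism. That paper asks whether such algebras can be told apart
by their identities, and observes that its construction of generic
algebras does not need associativity. It is natural to ask how much of
the theory holds for Lie algebras.

The earlier results suggest that it might all hold. A finite Lie ring
has a finite basis of identities (Bahturin and Ol'shanskii \cite{BO}),
and so does a finite dimensional Lie algebra in characteristic~$0$
(Iltyakov \cite{I}). Over infinite fields of characteristic $p$,
Vaughan-Lee \cite{V} and Drensky \cite{D1} found finite dimensional Lie
algebras with no finite basis, but their systems of identities involve
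more and more variables. For nilpotent-by-nilpotent algebras over a
large enough field this is unavoidable, by a theorem of Stovba
\cite{St}. A recent survey is \cite{D2}. (Infinite chains of varieties
can be moved to rank two, because the commutator ideal of the free Lie
algebra of rank two is free of infinite rank. This does not produce a
representable algebra without a finite basis.)

We prove that the affine theory fails for representable Lie algebras.

\begin{thm*}
Let $F$ be any finite field. There is a Lie $F$-algebra $A$, generated
by two matrices over a rational function field over $F$, with the
following properties. They are shared by the Zariski closure of $A$.
\begin{enumerate}
\item No algorithm decides whether a given finite, nilpotent,
two-generated Lie $F$-algebra satisfies the identities of $A$.
\item No finite set of identities of $A$ implies all the identities of
$A$ in two variables.
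\item No algorithm decides whether a given finite set of matrices
generates a Lie $F$-algebra with the same identities as $A$.
\end{enumerate}
\end{thm*}

For an associative PI-algebra in place of $A$, Belov's theorem rules out
(2), and hence also the two-generated problem in (1) is decidable.

The mechanism is as follows. The center of the universal central
extension of a current algebra consists of differential forms modulo
exact forms \cite{Ka}. Certain Lie polynomials take their values among
the forms $\theta^{l}\,d\theta$. Multiplying such a value by a further
element gives $0$, so an identity of this kind has few consequences.
The Cartier operator shifts the forms $\theta^{p^j-1}d\theta$ one step
at a time, so they behave like the contents of a counter. This operator
is semilinear for the Frobenius map, and Frobenius gluing therefore lets
us write the program of a counter machine into the polynomial relations
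of a matrix algebra. The idea that such forms give infinite chains comes
from Shchigolev's T-space spanned by the values of
$[x,y]x^{p^j-1}y^{p^j-1}$, $j\ge1$ \cite{Sh}. The use of counter
machines in algebra is classical; see \cite{KS}.

Section~\ref{s:back} collects the background. In Section~\ref{s:central}
we evaluate our polynomials on central extensions. This already yields a
Lie ring of rank $10$ over $\Z$ with no finite basis in two variables
(Theorem~\ref{ring}). Section~\ref{s:glue} proves the gluing lemma that
gives representability. In Section~\ref{s:machine} we attach linear
relations to a counter machine, and in Section~\ref{s:main} we assemble
the algebra $A$ and prove the Main Theorem.

\section{Background}\label{s:back}

Except in \S\ref{ss:poly} and \S\ref{ss:ring}, $F$ is a field with $q$
elements, of characteristic $p$, and we put
$$m=q^2 .$$
Thus $f(t)^m=f(t^m)$ for $f\in F[t]$. Lie algebras satisfy $[a,a]=0$ in
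every characteristic, and $\N$ includes $0$. We write $\Var(A)$ for the
class of algebras satisfying all the identities of $A$.

\subsection{Results from the theory of Lie algebras}

\begin{thm}[{Iwasawa; cf.~\cite[Chapter VI]{J}}]\label{Iw}
A finite dimensional Lie algebra over a field $K$ of characteristic
$p>0$ embeds in $\gl_n(K)$ for some $n$.
\end{thm}

We also use the fact that two commuting elements of a free Lie algebra
over a field are linearly dependent. This follows from the
Shirshov--Witt theorem that subalgebras of free Lie algebras are free.

\begin{rem}\label{closure}
Let $A$ be a Lie $F$-subalgebra of $\gl_n(K)$, with $K$ algebraically
closed, and let $A^{\mathrm{cl}}$ be its Zariski closure. The Lie
operations are polynomial maps, and $A^d$ is dense in
$(A^{\mathrm{cl}})^d$ for every $d$. Hence $A^{\mathrm{cl}}$ is a Lie
$F$-algebra with the same identities as $A$, exactly as in the
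associative case \cite[\S3]{BRV1}.
\end{rem}

\subsection{The Cartier operator}

The Cartier operator \cite{C} on $F[t]\,dt$ is given by
$$\mathcal C\Bigl(\sum c_nt^n\,dt\Bigr)=\sum c_{pn+p-1}^{1/p}\,t^n\,dt.$$
It satisfies $\mathcal C(f^p\eta)=f\,\mathcal C(\eta)$,
$\mathcal C(df)=0$ and $\mathcal C(f^{p-1}df)=df$. Write $m=p^e$. After
dropping $dt$, the iterate $\mathcal C^e$ is the $F$-linear map
$$\kappa\colon F[t]\to F[t],\qquad
\kappa\Bigl(\sum c_nt^n\Bigr)=\sum c_{mn+m-1}\,t^n .$$

\begin{lem}\label{cartier}
For $f,h\in F[t]$ we have
$$\kappa(f^mh)=f\kappa(h),\qquad \kappa(f^{m-1}f')=f',\qquad
\kappa(f')=\kappa(ff')=0,$$
and $\kappa^s(f)=0$ for all large $s$.
\end{lem}

\begin{proof}
The first three formulas follow by iterating those for $\mathcal C$.
For odd $p$ the form $f\,df$ is exact. For $p=2$ we have
$\mathcal C^2(f\,df)=\mathcal C(df)=0$, and $e\ge2$. Finally,
$\kappa^s(f)=0$ once $m^s>\deg f+1$.
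\end{proof}

\subsection{Counter machines}

A {\bf counter machine} has counters $1,\dots,k$ and finitely many
states, among them an initial state and a halting state. No transition
leaves the halting state. Every other state is left either by one
transition, which {\bf increments} some counter, or by two transitions
referring to the same counter: a {\bf decrement}, used when the counter
is positive, and a {\bf zero test}, used when it is $0$. A
{\bf configuration} is a state together with a vector $\ba\in\N^k$. The
{\bf run on input $n$} starts from the initial state with
$\ba=(n,0,\dots,0)$. For every recursively enumerable set
$X\subseteq\N$, some counter machine halts on input $n$ exactly when
$n\in X$ \cite[Chapter 11]{M}.

\begin{lem}\label{disjoint}
The machine can be chosen so that runs on different inputs have no
configuration in common.
\end{lem}

\begin{proof}
Take a machine for $X$ that uses only the counters $3,\dots,k$, with its
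input in counter $3$. Precede it by three new states. The first is
initial: it passes to the old machine if counter $1$ is zero, and
otherwise decrements counter $1$ and passes to the second. The second
increments counter $2$ and passes to the third, which increments counter
$3$ and returns to the first. At any point of a run, the input equals
$a_1+a_2+1$ in the second state and $a_1+a_2$ in every other state.
\end{proof}

\section{Central extensions of current algebras}\label{s:central}

\subsection{Polynomials with central values}\label{ss:poly}

Let $R$ be a commutative algebra over a commutative ring $C$, with
module of differentials $\Omega_R$. The cross product makes $R^3$ a Lie
algebra. We write $e_1,e_2,e_3$ for its standard base and $a\cdot b$ for
the dot product.

\begin{constr}\label{ext}
Let $\phi\colon\Omega_R\to Z$ be a $C$-linear map with
$\phi(df)=\phi(f\,df)=0$ for all $f\in R$. Define
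$L(R,\phi)=R^3\oplus Z$, with $Z$ central and
$$[a,b]=a\times b+\phi(a\cdot db),\qquad a,b\in R^3 .$$
The bracket is alternating since $\phi(f\,df)=0$. The Jacobi identity
holds because the cyclic sum of $(a\times b)\cdot dc$ is
$d\det(a,b,c)$.
\end{constr}

We now define Lie polynomials in two variables $x,y$. Put
$$v=[x,[y,[x,y]]],\qquad y^*=[[y,v],[y,x]],\qquad
x_0=x,\qquad x_{l+1}=[[x_l,y],[x,v]],$$
and
\begin{align*}
w_l&=[x_{l-1},[y^*,v]]-[x_l,[y,v]]\qquad(l\ge1),\\
g&=\bigl[\,[\,[x,[x,[x,y]]],\,[x,y]\,],\,x\bigr].
\end{align*}
They are homogeneous, with $\deg w_l=6l+6$ and $\deg g=7$. Over any
field, $g$ is a nonzero element of the free Lie algebra, since at each
step of its definition we bracket two linearly independent elements.

\begin{lem}\label{words}
Substitute for $x,y$ two elements of $L(R,\phi)$ whose components in
$R^3$ are $a,b$, and put
\begin{equation}\label{theta}
\theta=-(a\cdot b)\,\bigl((a\times b)\cdot(a\times b)\bigr)\in R .
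\end{equation}
Then $w_l$ takes the value $\phi(\theta^l\,d\theta)$, and $g$ takes the
value $0$.
\end{lem}

\begin{proof}
First compute modulo $Z$. The value of $v$ is
$c=-(a\cdot b)(a\times b)$, so $\det(a,b,c)=\theta$. The formula
$(a\times b)\times(a\times c)=\det(a,b,c)\,a$ shows that $x_l$ has the
value $\theta^la$ and that $y^*$ has the value $\theta b$. A bracket in
$L(R,\phi)$ depends only on its arguments modulo $Z$. So, with
$h=b\times c$, the value of $w_l$ is
$$[\theta^{l-1}a,\theta h]-[\theta^la,h]
=\phi\bigl(\theta^{l-1}a\cdot d(\theta h)-\theta^la\cdot dh\bigr)
=\phi\bigl(\theta^{l-1}(a\cdot h)\,d\theta\bigr),$$
and $a\cdot h=\theta$.

Next, $a\times(a\times(a\times b))=-(a\cdot a)(a\times b)$. Hence
$[[x,[x,[x,y]]],[x,y]]$ takes a value in $Z$, and $g$ vanishes.
\end{proof}

\subsection{A Lie ring of rank ten}\label{ss:ring}

Before turning to finite fields, we record what Lemma~\ref{words} gives
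over the integers. This subsection is not used later.

Let $C$ be a subring of $\Q$. Define
$B_C=C^3\oplus C^3\oplus C^3\oplus C$, where the bracket of
$(a_0,a_1,a_2,\alpha)$ with $(b_0,b_1,b_2,\beta)$ is
$$\bigl(a_0\times b_0,\ \ a_0\times b_1+a_1\times b_0,\ \
a_0\times b_2+a_2\times b_0,\ \ a_1\cdot b_2-a_2\cdot b_1\bigr).$$
This is the semidirect product of the cross product algebra with a
Heisenberg algebra of rank $7$. By \cite{I}, $B_\Q$ has a finite basis
of identities.

\begin{thm}\label{ring}
If $C\ne\Q$, then no finite set of identities of the Lie $C$-algebra
$B_C$ implies all of its identities in two variables. In particular this
holds for the Lie ring $B_\Z$.
\end{thm}

\begin{proof}
For a $C$-algebra $R$, put $L(R)=L(R,\phi)$, where $Z=\Omega_R/dR$ and
$\phi(\eta)=2\bar\eta$. Suppose $R$ is a polynomial ring over $C$, and
$D_1,D_2$ are two of its partial derivatives. Then
$$\delta(a+\bar\eta)=\bigl(a,\ D_1a,\ D_2a,\
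\tfrac12\,d\eta(D_1,D_2)\bigr)$$
is a homomorphism from $L(R)$ to $B_C\otimes_C\Q R$, because
$d(a\cdot db)(D_1,D_2)=D_1a\cdot D_2b-D_2a\cdot D_1b$.

Each $w_l$ is an identity of $B_C$. Indeed, we may ignore the central
components of the two arguments. They are then obtained from $\delta(a)$
and $\delta(b)$, for suitable $a,b\in C[t_1,t_2]^3$, by setting
$t_1=t_2=0$. By Lemma~\ref{words}, $\delta(w_l(a,b))=0$, since the form
$\theta^ld\theta$ is closed.

Now let $f$ be any identity of $B_C$. It has no linear part. As $C$ is
an infinite domain, $f$ also holds in $B_C\otimes_C\Q R$. Evaluate $f$
in $L(R)$ on vectors whose coordinates are independent indeterminates,
generating $R$. Applying $\delta$ for all pairs $D_1,D_2$ shows that the
value is $\bar\eta$ for a closed form $\eta$. A closed polynomial form
is exact over $\Q$, so $N\bar\eta=0$ for some integer $N\ge1$. By
specialization, all values of $f$ on $L(C[t])$ are central and are
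killed by $N$.

Suppose finitely many identities of $B_C$ imply every $w_l$. Their
values span a central ideal of $L(C[t])$, killed by a single integer
$N\ge1$, and this ideal contains the values of every $w_l$. For $a=e_1$
and $b=te_1+e_2$ we have $\theta=-t$. So $2Nt^l\,dt$ is exact over $C$,
which means that $2N/(l+1)\in C$, for every $l\ge 1$. This fails when
$l+1$ is a large power of a prime that is not invertible in $C$.
\end{proof}

\subsection{The algebra $H$ and its modules}

We return to the finite field $F$. Put $S=F[t^m]$, let $Sz$ be a free
$S$-module of rank one, and define $\phi(f\,dt)=\kappa(f)^mz$ for
$f\in F[t]$. By Lemma~\ref{cartier}, Construction~\ref{ext} applies. We
use the subalgebra
$$H=(tF[t])^3\oplus Sz$$
of $L(F[t],\phi)$. Since $\phi$ and $d$ are $S$-linear, $H$ is a Lie
algebra over $S$. It is free, with base $z$ and $t^je_i$ for
$1\le j\le m$, $1\le i\le3$. It is positively graded by $\deg t=1$,
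$\deg e_i=0$ and $\deg z=m$.

For $\theta\in F[t]$ and $j\in\N$, put
$$\omega_j(\theta)=\theta^{m^j-1}\theta',\qquad u_j=w_{m^{j+1}-1}.$$
By Lemmas~\ref{cartier} and~\ref{words},
\begin{equation}\label{shift}
\kappa\,\omega_{j+1}(\theta)=\omega_j(\theta),\qquad
\kappa\,\omega_0(\theta)=0,\qquad
u_j(a,b)=\omega_j(\theta)^mz\quad(a,b\in H).
\end{equation}
In the last formula $\theta$ is given by \eqref{theta}, so it lies in
$t^6F[t]$. Let $\rho(f)$ be the coefficient of $t^5$ in $f$ minus the
coefficient of $t^6$, and put $\rho_s=\rho\,\kappa^s$. If
$\theta\in t^6F[t]$ and $j\ge1$, then $\omega_j(\theta)$ is divisible by
$t^{6m-1}$, so $\rho$ vanishes on it. Therefore
\begin{equation}\label{dual}
\rho_s(\omega_j(\theta))=
\begin{cases}\rho(\theta')&\text{if } s=j,\\ 0&\text{if } s\ne j,\end{cases}
\qquad\text{for }\theta\in t^6F[t].
\end{equation}

\begin{exmpl}\label{pair}
For $a=te_1$ and $b=(t+t^2)e_1+te_2$ we get $\theta=-t^6-t^7$. Hence
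$\rho(\theta')=-6+7=1$, whatever the characteristic.
\end{exmpl}

To multiply central elements together, we let them act on modules. The
next proof adapts Jacobson's proof of Theorem~\ref{Iw}.

\begin{lem}\label{module}
For each $\mu\ge1$ there is an $\N$-graded $H$-module $M$, free of
finite rank over $S$, whose base includes two distinct elements $1$ and
$\zeta$ with the following properties. If $\eps\colon M\to S$ denotes
the coefficient of $1$, then
$$\eps(HM)=0,\qquad H\zeta=0,\qquad z^\mu\xi=\eps(\xi)\,\zeta
\quad\text{for all }\xi\in M.$$
In particular $z^{\mu+1}M=0$.
\end{lem}

\begin{proof}
Let $U$ be the enveloping algebra of $H$ over $S$, and let
$v_1,\dots,v_{3m}$ be the base elements $t^je_i$. As $S$ is Noetherian,
the $S$-span of the operators $(\ad v_i)^{p^j}$, $j\ge0$, is finitely
generated. So there is a homogeneous element
$$c_i=v_i^{p^{d_i}}+\sum_{j<d_i}s_{ij}v_i^{p^j},\qquad s_{ij}\in S,$$
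which is central in $U$. By the Poincar\'e--Birkhoff--Witt theorem, the
products $\bigl(\prod_i v_i^{\alpha_i}c_i^{\beta_i}\bigr)z^\gamma$ with
$0\le\alpha_i<p^{d_i}$ are a base of $U$. Hence
$\bar U=U/(c_1,\dots,c_{3m})$ has the base $v^\alpha z^\gamma$, with the
same bounds on $\alpha$. The base elements other than $1$ span the
augmentation ideal $\bar U_+$. Take $M=\bar U/z^\mu\bar U_+$. Its base
consists of the $v^\alpha z^\gamma$ with $\gamma<\mu$, together with
$\zeta=z^\mu$, and the three formulas are immediate.
\end{proof}

\section{Frobenius gluing of central elements}\label{s:glue}

Let $\Lambda$ be a commutative $F$-algebra contained in a field $K$, and
let $W$ be a $\Lambda$-module. We call a map $\varphi\colon W\to K$
{\bf semilinear} if it is additive and there is an $F$-algebra
homomorphism $\sigma\colon\Lambda\to K$ such that
$\varphi(\lambda w)=\sigma(\lambda)\varphi(w)$ for all $\lambda$ and
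$w$. We do not require $\sigma$ to be injective.

\begin{defn}
A {\bf gluing relation} on $W$ is an equation
$\varphi_1(w)+\dots+\varphi_h(w)=0$ in which each $\varphi_j$ is
semilinear, possibly for different homomorphisms $\sigma_j$.
\end{defn}

The solutions of a gluing relation form an $F$-space, but usually not a
$\Lambda$-module. Nevertheless, factoring them out preserves
representability.

\begin{prop}\label{glue}
Let $\tilde P$ be a Lie algebra over $\Lambda$, free of finite rank, and
let $W$ be a central $\Lambda$-submodule with $\tilde P/W$ free. Let
$\CK\subseteq W$ be the set of solutions of finitely many gluing
relations. Then the Lie $F$-algebra $\tilde P/\CK$ embeds in $\gl_n(K)$
for some $n$.
\end{prop}

\begin{proof}
Consider one relation $\Phi=\varphi_1+\dots+\varphi_h$. Each
$P_j=\tilde P\otimes_{\sigma_j}K$ is a finite dimensional Lie algebra
over $K$. Since $W$ is a direct summand of $\tilde P$, the space
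$W_j=W\otimes_{\sigma_j}K$ is a central subspace of $P_j$. The map
$\varphi_j$ induces a $K$-linear map $\psi_j\colon W_j\to K$. Put
$$B_\Phi=\Bigl(\bigoplus_jP_j\Bigr)\Big/
\Bigl\{(w_j)\in\bigoplus_jW_j:\ \sum_j\psi_j(w_j)=0\Bigr\}.$$
The diagonal map $\tilde P\to B_\Phi$ is a homomorphism of Lie
$F$-algebras. It kills an element $w\in W$ if and only if $\Phi(w)=0$.

The natural map $\tilde P\to(\tilde P/W)\otimes_\Lambda K$ has kernel
$W$. Combining it with the maps to all the $B_\Phi$, we embed
$\tilde P/\CK$ in a finite dimensional Lie algebra over $K$. Now apply
Theorem~\ref{Iw}.
\end{proof}

\begin{exmpl}
Take $\Lambda=F[t^m]$, $W=F[t]$ and $K=F(t)$. Then $w-\kappa(w)=0$ is a
gluing relation, with $\sigma_1(t^m)=t^m$ and $\sigma_2(t^m)=t$. Thus
$\sigma_1(\lambda)=\sigma_2(\lambda)^m$, and the blocks $P_1$ and $P_2$
are related by Frobenius gluing in the sense of \cite{BRV1}.
\end{exmpl}

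\section{The relations of a counter machine}\label{s:machine}

Fix a recursively enumerable set $X\subseteq\N$, and a machine for $X$
as in Lemma~\ref{disjoint}, with $k$ counters. Number its transitions
$1,\dots,r$. We add a formal transition $0$, which enters the initial
state and leaves no state.

\subsection{Moves}

A {\bf move} is a pair $(\tau,\ba)$, with $0\le\tau\le r$ and
$\ba\in\N^k$, satisfying the appropriate one of the following
conditions:
\begin{itemize}
\item if $\tau=0$, then $a_2=\dots=a_k=0$;
\item if $\tau$ increments or decrements counter $i$, then $a_i\ge1$;
\item if $\tau$ is a zero test of counter $i$, then $a_i=0$.
\end{itemize}
For $\tau\ne0$ we view the move as an arrow between configurations. It
is the step of the machine that uses $\tau$, where $\ba$ is the larger
of the two counter vectors, before and after the step. Each non-halting
configuration is the source of exactly one arrow. The move
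$(0,(n,0,\dots,0))$ is an arrow without a source, whose target is the
starting configuration for input $n$.

\subsection{The relations}

Put $R=F[t_0,t_1,\dots,t_k]$. We write $\kappa^{(i)}$ and $\rho_s^{(i)}$
for the maps $\kappa$ and $\rho_s$ applied in the variable $t_i$. For
$\Xi\in R$, define
$$\Xi_\tau=\rho_\tau^{(0)}\,\Xi\in F[t_1,\dots,t_k],\qquad
\Xi(\tau,\ba)=\rho^{(1)}_{a_1}\cdots\rho^{(k)}_{a_k}\,\Xi_\tau\in F .$$
By the last assertion of Lemma~\ref{cartier}, only finitely many of the
numbers $\Xi(\tau,\ba)$ are nonzero. Let $\operatorname{src}_\tau$ be
$\kappa^{(i)}$ if $\tau$ increments counter $i$, and the identity map
otherwise. Let $\operatorname{tgt}_\tau$ be $\kappa^{(i)}$ if $\tau$
decrements counter $i$, and the identity map otherwise.

\begin{defn}\label{flow}
A polynomial $\Xi\in R$ is a {\bf flow} if it satisfies the following
relations.
\begin{enumerate}
\item $\kappa^{(i)}\Xi_0=0$ for $2\le i\le k$.
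\item $\rho_0^{(i)}\Xi_\tau=0$ if $\tau$ increments or decrements
counter $i$.
\item $\kappa^{(i)}\Xi_\tau=0$ if $\tau$ is a zero test of counter $i$.
\item For each non-halting state $\alpha$,
$$\sum_{\tau\text{ enters }\alpha}\operatorname{tgt}_\tau\Xi_\tau
=\sum_{\tau\text{ leaves }\alpha}\operatorname{src}_\tau\Xi_\tau .$$
\end{enumerate}
\end{defn}

We write $\lambda_n(\Xi)=\Xi(0,(n,0,\dots,0))$.

\begin{prop}\label{nohalt}
If $n\notin X$, then $\lambda_n(\Xi)=0$ for every flow $\Xi$.
\end{prop}

\begin{proof}
Since $\rho_{s+1}=\rho_s\kappa$, relations (1)--(3) show that
$\Xi(\tau,\ba)=0$ unless $(\tau,\ba)$ is a move. Thus $\Xi$ assigns
weights to the arrows, almost all of them zero. Apply
$\rho^{(1)}_{b_1}\cdots\rho^{(k)}_{b_k}$ to relation (4). The result
says that the total weight of the arrows entering the configuration
$(\alpha,\bb)$ equals the weight of the arrow leaving it.

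Let $\Gamma$ be the set of configurations from which the machine
eventually meets the run on input $n$. That run is infinite, so $\Gamma$
contains no halting configuration. An arrow with $\tau\ne0$ has its
source in $\Gamma$ if and only if it has its target in $\Gamma$. By
Lemma~\ref{disjoint}, the only arrow with $\tau=0$ and target in
$\Gamma$ is $(0,(n,0,\dots,0))$. Summing the balance equations over
$\Gamma$, every other weight cancels, and we are left with
$\lambda_n(\Xi)=0$.
\end{proof}

\begin{prop}\label{halt}
Suppose $n\in X$, and let $(\tau_s,\ba_s)$, $0\le s\le T$, be the moves
of the run on input $n$, beginning with the move $(0,(n,0,\dots,0))$.
Take any $\theta_i\in t_i^6F[t_i]$ for $0\le i\le k$, and write
$\omega_{\ba}=\prod_{i=1}^k\omega_{a_i}(\theta_i)$. Then
$$\Xi=\sum_{s=0}^T\omega_{\tau_s}(\theta_0)\,\omega_{\ba_s}$$
is a flow, and $\lambda_n(\Xi)=\prod_{i=0}^k\rho(\theta_i')$.
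\end{prop}

\begin{proof}
By \eqref{dual},
$\Xi_\tau=\rho(\theta_0')\sum_{s:\,\tau_s=\tau}\omega_{\ba_s}$.
Relations (1) and (3) follow from $\kappa\,\omega_0(\theta_i)=0$, and
(2) follows from \eqref{dual}. By \eqref{shift}, each side of (4) equals
$\rho(\theta_0')\sum\omega_{\bb}$, summed over the configurations
$(\alpha,\bb)$ of the run; each of these is entered once and left once.
Finally, $\tau_s=0$ only for $s=0$, so \eqref{dual} gives the value of
$\lambda_n(\Xi)$.
\end{proof}

\section{The explicit algebra and its identities}\label{s:main}

We keep the notation of Section~\ref{s:machine}. It remains to realize
the polynomials of Proposition~\ref{halt} as the values of one Lie
polynomial.

\subsection{Products of central elements}

\begin{constr}\label{big}
For $0\le i\le k$, let $H_i$ be a copy of $H$ in the variable $t_i$,
with central generator $z_i$. Let $M_i$ be its module from
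Lemma~\ref{module} for $\mu=m^i$, with the associated $\eps_i$ and
$\zeta_i$. Let $\fs$ be the Lie algebra of strictly upper triangular
$7\times7$ matrices over $F$, acting on $E=F^7$, and let $e$ be the
first base vector of $E$. Put
$$G=\fs\oplus H_0\oplus\dots\oplus H_k,\qquad
M=E\otimes_FM_0\otimes_F\dots\otimes_FM_k .$$
Then $M$ is a $G$-module, free of finite rank over
$\bS=F[t_0^m,\dots,t_k^m]$. Define
$$\eps=1\otimes\eps_0\otimes\dots\otimes\eps_k\colon M\to E\otimes_F\bS,
\qquad \zeta=e\otimes\zeta_0\otimes\dots\otimes\zeta_k .$$
The preimage $M^\circ$ of $E\otimes1$ under $\eps$ is a $G$-submodule.
Viewing it as an abelian ideal, we set
$$P=G\ltimes M^\circ,\qquad W=\bS\,\zeta .$$
Then $W$ is a central subspace of $P$. There is an epimorphism
$P\to\fs\ltimes E$ which kills each $H_i$ and is $\eps$ on $M^\circ$.

Finally, let $\pi\colon W\to R$ be the $F$-linear map which sends
$\bigl(\prod_it_i^{m^{i+1}n_i}\bigr)\zeta$ to $\prod_it_i^{n_i}$, and
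sends all other monomial multiples of $\zeta$ to $0$. Thus
\begin{equation}\label{pi}
\pi\Bigl(\prod_if_i(t_i)^{m^{i+1}}\zeta\Bigr)=\prod_if_i(t_i).
\end{equation}
\end{constr}

For $j_0,\dots,j_k\in\N$, consider the Lie polynomial in $x,y$
$$f_{j_0,\dots,j_k}=(\ad u_{j_0})\,(\ad u_{j_1})^{m}\cdots
(\ad u_{j_k})^{m^k}\,g .$$

\begin{lem}\label{value}
For each pair $a,b\in P$ there are $\gamma\in F$ and
$\theta_i\in t_i^6F[t_i]$ such that, for all $j_0,\dots,j_k$, the value
$f_{j_0,\dots,j_k}(a,b)$ lies in $W$ and
$$\pi\bigl(f_{j_0,\dots,j_k}(a,b)\bigr)
=\gamma\prod_{i=0}^k\omega_{j_i}(\theta_i).$$
There is a pair $a^*,b^*\in P$ for which $\gamma\ne0$ and
$\rho(\theta_i')=1$ for all $i$.
\end{lem}

\begin{proof}
The polynomial $g$ vanishes on each $H_i$ by Lemma~\ref{words}, and on
$\fs$ because $\deg g=7$. Hence $\xi=g(a,b)$ lies in $M^\circ$. Moreover
$\eps(\xi)$ is a value of $g$ on $\fs\ltimes E$, so it lies in
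$\fs^6E=Fe$. Write $\eps(\xi)=\gamma e$. By Lemma~\ref{module},
\begin{equation}\label{socle}
z_0\,z_1^{m}\cdots z_k^{m^k}\,\xi=\gamma\,\zeta .
\end{equation}

Let $\theta_i$ be given by \eqref{theta} for the components of $a,b$ in
$H_i$. Each $u_j$ has degree greater than $7$, so it vanishes on $\fs$.
Since $M^\circ$ is abelian, \eqref{shift} shows that $\ad u_j(a,b)$ acts
on $M^\circ$ as $\sum_i\omega_j(\theta_i)^mz_i$. The summands commute,
so $(\ad u_{j_h}(a,b))^{m^h}$ acts as
$$\sum_{i=0}^k\omega_{j_h}(\theta_i)^{m^{h+1}}z_i^{m^h}.$$
Multiply these operators for $h=0,\dots,k$ and expand, recalling that
$z_i^{m^i+1}M=0$. In a nonzero term, the factor $h=k$ must contribute
$i=k$. No other factor can then contribute $z_k$, so the factor $h=k-1$
must contribute $i=k-1$, and so on. Only the term with $i=h$ throughout
survives. The formula now follows from \eqref{socle} and \eqref{pi}.

For the last assertion, take the components in each $H_i$ from
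Example~\ref{pair}. The remaining components can be chosen to give any
pair in $\fs\ltimes E$, which is the algebra of strictly upper
triangular $8\times8$ matrices. So it suffices to see that $g$ is not an
identity of this algebra. Choose a word of length $7$ with a nonzero
coefficient in the associative expansion of $g$. Substitute for each
letter the sum of the matrix units $e_{h,h+1}$ over the positions $h$ at
which that letter occurs. The $(1,8)$ entry of the result is the chosen
coefficient.
\end{proof}

\subsection{The algebra $A$}

Let $P^*$ be the $F$-subalgebra of $P$ generated by $a^*$ and $b^*$, and
put
$$\CK=\{w\in W:\ \pi(w)\text{ is a flow}\},\qquad
A=P^*/(P^*\cap\CK).$$

\begin{prop}\label{rep}
The Lie $F$-algebra $P/\CK$, and hence $A$, embeds in a matrix Lie
algebra over $K=F(t_0,\dots,t_k)$.
\end{prop}

\begin{proof}
Let $D=m^{k+r+3}$ and $\Lambda=F[t_0^D,\dots,t_k^D]$. Put
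$$\tilde G=(\fs\otimes_F\Lambda)\oplus
\bigoplus_i\bigl(H_i\otimes_{F[t_i^D]}\Lambda\bigr),\qquad
\tilde P=\tilde G\ltimes M .$$
Then $\tilde P$ is a Lie $\Lambda$-algebra containing $P$, and it is
free of finite rank. Also $W$ is central, and $\tilde P/W$ is free
because $\zeta$ belongs to a base of $M$ over $\bS$.

We have $\pi(t_i^Dw)=t_i^{D/m^{i+1}}\pi(w)$. If $d$ is a power of $m$,
then
\begin{equation}\label{semi}
\kappa(t^df)=t^{d/m}\kappa(f)\quad\text{for } d\ge m,\qquad
\rho_s(t^df)=0\quad\text{for } d\ge m^{s+2},
\end{equation}
the latter because $m^2\ge7$. Each term of a relation in
Definition~\ref{flow} applies, in each variable, the identity map,
$\kappa$, or some $\rho_s$ with $s\le r$. Let $\varphi\colon W\to K$ be
the composite of $\pi$ with such a term. Since
$D/m^{i+1}\ge m^{r+2}$, we get $\varphi(t_i^Dw)=c_i\,\varphi(w)$, where
$c_i$ is either $0$ or a power of $t_i$. Thus $\varphi$ is semilinear.
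Therefore $\CK$ is defined by finitely many gluing relations, and
Proposition~\ref{glue} applies.
\end{proof}

\begin{constr}[The finite test algebras]\label{test}
For $n\in\N$, put $d=m^{n+k+3}$ and
$$J_n=\bigoplus_it_i^dH_i\ \oplus\ \sum_it_i^dM .$$
This is an ideal of finite codimension in $G\ltimes M$. It is
homogeneous for a positive grading of $G\ltimes M$: grade
$\fs\ltimes E$ by superdiagonals, and use the given gradings on the
$H_i$ and $M_i$. So the quotient by $J_n$ is finite and nilpotent.

Let $\CK_n$ be the kernel of $\lambda_n\pi\colon W\to F$. By
\eqref{semi}, $J_n\cap W=\sum_it_i^dW$ is contained in $\CK_n$. Hence
\begin{equation}\label{meet}
(J_n+\CK_n)\cap W=\CK_n .
\end{equation}
Let $T_n$ be the image of $P^*$ in $(G\ltimes M)/(J_n+\CK_n)$. It is a
finite, nilpotent, two-generated Lie $F$-algebra. The structure
constants of the $H_i$ and $M_i$, and the elements $a^*,b^*$, form a
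finite set of data independent of $n$. So a multiplication table for
$T_n$ can be computed from $n$.
\end{constr}

\begin{thm}\label{main}
Let $F$ be a finite field and $X\subseteq\N$ a recursively enumerable
set. The two-generated representable Lie $F$-algebra $A$ and the
computable sequence of finite nilpotent algebras $T_n$ have the
following properties.
\begin{enumerate}
\item If $n\notin X$, then $T_n$ is a homomorphic image of $A$.
\item If $n\in X$, then some identity of $A$ in two variables fails
in $T_n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{nohalt}, $\CK\subseteq\CK_n$. So the epimorphism
$P^*\to T_n$ factors through $A$.

(2) Let $(\tau_s,\ba_s)$ be the moves of the run on input $n$, and put
$$f=\sum_{s=0}^Tf_{\tau_s,\ba_s}.$$
By Lemma~\ref{value}, every value of $f$ on $P$ lies in $W$, and its
image under $\pi$ is $\gamma\,\Xi$, with $\Xi$ as in
Proposition~\ref{halt}. This is a flow, so the value lies in $\CK$. Thus
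$f$ is an identity of $P/\CK$, and hence of $A$. On the other hand, the
same two results give $\lambda_n\pi(f(a^*,b^*))=\gamma\ne0$. By
\eqref{meet}, $f(a^*,b^*)$ has nonzero image in $T_n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose $X$ recursively enumerable but not recursive. By
Proposition~\ref{rep}, $A$ is generated by two matrices over $K$. By
Theorem~\ref{main}, $T_n\in\Var(A)$ if and only if $n\notin X$. This
proves (1).

Suppose a finite set $\Sigma$ of identities of $A$ implied all of its
identities in two variables. By Theorem~\ref{main}, $T_n$ would satisfy
$\Sigma$ exactly when $n\notin X$. Since $T_n$ is finite this can be
checked, and $X$ would be recursive. This proves (2).

A faithful representation of $T_n$ over $F$ exists by Theorem~\ref{Iw},
and can be found by exhaustive search. So we can compute four block
diagonal matrices over $K$ which generate $A\times T_n$. This algebra
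has the same identities as $A$ if and only if $T_n\in\Var(A)$, which
proves (3).

By Remark~\ref{closure}, each of these algebras may be replaced by its
Zariski closure over the algebraic closure of $K$.
\end{proof}

\begin{cor}
PI-equivalence of Zariski-closed Lie algebras over a finite field, given
as the closures of finitely generated matrix algebras, is undecidable,
even when one of the two algebras is fixed.
\end{cor}

\begin{rem}
The finiteness of $F$ is used in two places: $\kappa$ is $F$-linear, and
the identities $f$ in Theorem~\ref{main} need not be homogeneous. We
have not determined whether a finite dimensional Lie algebra over an
\emph{infinite} field of characteristic $p$ can fail to have a finite
basis in a fixed number of variables. Our method also gives no
information on Specht's problem for Lie algebras over a field of
characteristic $0$. There the closed forms used in Theorem~\ref{ring}
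are exact.
\end{rem}

\end{document}
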